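\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\renewcommand{\proofname}{{\bf Proof}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\IIm}{Im}
\DeclareMathOperator{\spann}{span}

\title{\bf A short proof of decoupling for elliptic systems\\
with a positive semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arendt, ter Elst and Sauter proved that a purely second-order elliptic system
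with operator-valued coefficients generates a positive semigroup precisely when
its form can be written with real scalar coefficients.
We give a short proof, based on a truncation argument for scalar forms and the
Banach--Alaoglu theorem.
It needs no separability hypothesis, and so it also answers a question left open
in their paper.
\end{abstract}

\section{Introduction}\label{S1}

A scalar elliptic equation in divergence form with real coefficients is governed
by a positive semigroup, and so is a family of such equations which do not
interact.
Arendt, ter Elst and Sauter \cite{AES} showed that among purely second-order
systems there are no other examples.
The purpose of this note is to give a short proof of their theorem.

Let $\Omega\subset\R^d$ be open and let $(Y,\Sigma,\nu)$ be a $\sigma$-finite
measure space, whose points label the equations.
We identify $L_2(\Omega,L_2(Y))$ with $L_2(\Omega\times Y)$.
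A semigroup $S$ on this space is {\bf positive} if $S_tu\ge0$ whenever $u\ge0$
and $t>0$.

\begin{thm}\label{main}
Let $M,\mu>0$.
For $k,l\in\{1,\ldots,d\}$ let $C_{kl}\colon\Omega\to\mathcal{L}(L_2(Y))$
satisfy $\|C_{kl}(x)\|\le M$ for all $x\in\Omega$, and let
$x\mapsto(C_{kl}(x)f,g)_{L_2(Y)}$ be measurable for all $f,g\in L_2(Y)$.
Assume that for each $f\in L_2(Y)^d$ the inequality
\begin{equation}\label{ell}
\RRe\sum_{k,l=1}^d(C_{kl}(x)f_l,f_k)_{L_2(Y)}
\ge\mu\sum_{k=1}^d\|f_k\|_{L_2(Y)}^2
\end{equation}
holds for a.e.\ $x\in\Omega$.
On $V=H^1_0(\Omega,L_2(Y))$ or $V=H^1(\Omega,L_2(Y))$ consider the form
\[
\fa(u,v)=\sum_{k,l=1}^d\int_\Omega
\big(C_{kl}(x)\,(\partial_lu)(x),(\partial_kv)(x)\big)_{L_2(Y)}\,dx ,
\]
with associated operator $A$ and semigroup $S_t=e^{-tA}$.
The following are equivalent.
\begin{itemize}
\item[\rm(i)] $S$ is positive.
\item[\rm(ii)] There are bounded measurable functions
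$c_{kl}\colon\Omega\times Y\to\R$ such that
\begin{equation}\label{scalar}
\fa(u,v)=\sum_{k,l=1}^d\int_{\Omega\times Y}
c_{kl}\,(\partial_lu)\,\overline{\partial_kv}
\qquad\text{for all }u,v\in V.
\end{equation}
\end{itemize}
\end{thm}

This is \cite{AES} Theorem~1.1 with two hypotheses removed.
There both $L_2(Y)$ and the ranges of the $C_{kl}$ in $\mathcal{L}(L_2(Y))$ are
assumed to be separable, and \cite{AES} Section~6 leaves open whether the second
assumption is necessary.

The only earlier proof that we know is the one in \cite{AES}.
It first shows that $C_{kl}(x)+C_{lk}(x)$ is a multiplication operator for a.e.\
$x$, by rescaling specially constructed test functions at Lebesgue points and
using Zaanen's characterisation of multiplication operators.
From this it deduces that the form does not couple disjoint parts of $Y$
(\cite{AES} Lemma~5.2).
It then extends Voigt's projection onto the multiplication operators \cite{Voi}
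to all of $\mathcal{L}(L_2(Y))$ and applies it to each $C_{kl}(x)$.
Separability of the range serves to interchange this projection with an integral
over $\Omega$.

We keep the intermediate statement about disjoint parts of $Y$, and replace the
arguments before and after it.
The coupling between two disjoint parts is a scalar form which involves only
gradients and is nonpositive on pairs of positive functions.
Such a form is zero, because a truncation reverses the gradient of a function
while keeping it positive.
So no pointwise information on the $C_{kl}$ is needed.
Next, on functions which are step functions in $y$ for a fixed finite partition,
(\ref{scalar}) holds with explicit coefficients bounded by $M$.
A weak$^*$ cluster point of these coefficients in $L_\infty(\Omega\times Y)$
works for all partitions at once.

Section~\ref{S2} contains the standard facts that we use, Section~\ref{S3} the
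truncation argument and Section~\ref{S4} the proof of Theorem~\ref{main}.
Section~\ref{S5}, which is not needed for that proof, treats the more general
boundary conditions of \cite{AES} Section~5.

Several ingredients have a history.
For finite systems the sign condition on the coupling forms appears in
Cardanobile--Mugnolo \cite{CM} Section~3.
Testing with a cut-off that is constant where the other function varies is the
usual way to exploit strong locality for Dirichlet forms, see \cite{FOT}
Section~3.2.
Our explicit coefficients generalise the diagonal matrix entries used for
$L_2(Y)=\ell_2$ in \cite{AES} Theorem~6.1.
Passing to a weak limit along finer and finer partitions is a variant of von
Neumann's diagonal process, see Kadison--Singer \cite{KS}.
For positivity of systems with lower-order terms we refer to Otsuka \cite{Ots}
and Khalil--Maichine \cite{KM}.

\section{Preliminaries}\label{S2}

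We use the notation of Theorem~\ref{main}.
Function spaces are complex unless stated otherwise, and $H^1_0(\Omega,L_2(Y))$
is the closure of $C_c^\infty(\Omega,L_2(Y))$ in $H^1(\Omega,L_2(Y))$.
Approximation of the $\partial_ku$ and $\partial_kv$ by simple functions shows
that the integrand in $\fa(u,v)$ is measurable and that
$\RRe\fa(u,u)\ge\mu\sum_k\|\partial_ku\|_2^2$.
Thus $\fa$ is densely defined, continuous, accretive and closed.
For every such form on an $L_2$-space one has the Beurling--Deny--Ouhabaz
criterion, see \cite{Ouh} Proposition~2.5 and Theorems~2.2 and~2.6.

\begin{prop}\label{crit}
\mbox{}
\begin{itemize}
\item[\rm(a)] If $S$ is positive, then $\fa(u,v)\in\R$ for all real-valued
$u,v\in V$, and $\fa(u,v)\le0$ if in addition $u,v\ge0$ and $uv=0$.
\item[\rm(b)] If $(\RRe u)^+\in V$ and
$\RRe\fa((\RRe u)^+,u-(\RRe u)^+)\ge0$ for all $u$ in a dense subspace of $V$,
then $S$ is positive.
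\end{itemize}
\end{prop}

Put $W=H^1_0(\Omega)$ if $V=H^1_0(\Omega,L_2(Y))$, and $W=H^1(\Omega)$ if
$V=H^1(\Omega,L_2(Y))$.
Let $W_\R$ and $W_+$ consist of the real-valued and the nonnegative elements of
$W$, respectively.
If $\varphi\in W_\R$ and $t\ge0$, then
\begin{equation}\label{trunc}
(\varphi-t)^+\in W_+
\qquad\text{and}\qquad
\nabla(\varphi-t)^+=\one_{[\varphi>t]}\,\nabla\varphi .
\end{equation}
For $H^1(\Omega)$ see \cite{GT} Lemma~7.6.
If $\varphi$ is the $H^1$-limit of real test functions $\varphi_j$, then the
compactly supported functions $(\varphi_j-t)^+$ converge weakly in $H^1(\Omega)$
to $(\varphi-t)^+$, which gives the case $H^1_0(\Omega)$.

For $\varphi\in W$ and $f\in L_2(Y)$ define $\varphi\otimes f\in V$ by
$(\varphi\otimes f)(x,y)=\varphi(x)f(y)$.
Let $\cP$ be the set of all finite families of pairwise disjoint measurable
subsets of $Y$ of finite, nonzero measure.
For $\pi\in\cP$ set
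\[
D_\pi=\Big\{\sum_{E\in\pi}\varphi_E\otimes\one_E:\varphi_E\in W\Big\},
\qquad\text{and let}\qquad
D=\bigcup_{\pi\in\cP}D_\pi .
\]
By passing to a common refinement one sees that any finitely many of the spaces
$D_\pi$ are contained in a single one.
In particular $D$ is a subspace of $V$.

\begin{lemma}\label{dense}
$D$ is dense in $V$.
\end{lemma}
\begin{proof}
Let $u\in V$ be orthogonal to $D$ in $V$ and let $\nu(E)<\infty$.
Put $\varphi(x)=(u(x),\one_E)_{L_2(Y)}$.
Taking the inner product with $\one_E$ commutes with the $\partial_k$ and maps
test functions to test functions.
Hence $\varphi\in W$ and
$\|\varphi\|_{H^1(\Omega)}^2=(u,\varphi\otimes\one_E)_V=0$.
So $u$ is orthogonal in $L_2(\Omega\times Y)$ to $\chi\otimes\one_E$ for all
$\chi\in L_2(\Omega)$ and all such $E$.
These functions are total, whence $u=0$.
\end{proof}

\section{Scalar forms with a sign}\label{S3}

The idea of the next lemma is to replace $\varphi$ by $n-\varphi$, which changes
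the sign of the form.
Since constants need not belong to $W$, we use a function which equals $n$ only
where this matters.

\begin{lemma}\label{sign}
Let $b_{kl}\in L_\infty(\Omega,\R)$ and define $\fb\colon W_\R\times W_\R\to\R$ by
\[
\fb(\varphi,\psi)=\sum_{k,l=1}^d\int_\Omega
b_{kl}\,(\partial_l\varphi)\,\partial_k\psi .
\]
If $\fb(\varphi,\psi)\le0$ for all $\varphi,\psi\in W_+$, then $\fb=0$.
\end{lemma}
\begin{proof}
Let $\varphi,\psi\in W_+$ and $n\in\N$.
By (\ref{trunc}) the functions
\[
\psi_n=(\psi-\tfrac1n)^+,\qquad
\chi_n=n^2(\psi-\psi_n),\qquad
\varphi_n=(\chi_n-\varphi)^+
\]
belong to $W_+$, and $\nabla\psi_n=\one_{[\psi>1/n]}\nabla\psi$.
On $[\psi>1/n]$ one has $\chi_n=n$ and $\nabla\chi_n=0$, so that
$\nabla\varphi_n=-\one_{[\varphi<n]}\nabla\varphi$ a.e.\ on this set.
Therefore
\[
0\ge\fb(\varphi_n,\psi_n)
=-\sum_{k,l=1}^d\int_{[\varphi<n]\cap[\psi>1/n]}
b_{kl}\,(\partial_l\varphi)\,\partial_k\psi .
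\]
Since $\nabla\psi=\one_{[\psi>0]}\nabla\psi$, the right-hand side tends to
$-\fb(\varphi,\psi)$ by dominated convergence.
Thus $\fb(\varphi,\psi)\ge0$, and so $\fb(\varphi,\psi)=0$.
Finally, $W_\R=W_+-W_+$.
\end{proof}

\section{Positive semigroups}\label{S4}

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
`(i)$\Rightarrow$(ii)'.
Let $K$ be the set of all $c=(c_{kl})\in L_\infty(\Omega\times Y,\R)^{d\times d}$
with $\|c_{kl}\|_\infty\le M$ for all $k,l$.
For $c\in K$ denote the right-hand side of (\ref{scalar}) by $\fa_c(u,v)$.

\smallskip\noindent
{\bf Step 1. Disjoint sets do not interact.}
For $E,F\in\Sigma$ of finite measure put
$b^{E,F}_{kl}(x)=\RRe\,(C_{kl}(x)\one_E,\one_F)_{L_2(Y)}$.
By Proposition~\ref{crit}(a) the form $\fa$ is real on real-valued functions, so
\begin{equation}\label{block}
\fa(\varphi\otimes\one_E,\psi\otimes\one_F)
=\sum_{k,l=1}^d\int_\Omega b^{E,F}_{kl}\,(\partial_l\varphi)\,\partial_k\psi
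\qquad\text{for all }\varphi,\psi\in W_\R .
\end{equation}
If $E\cap F=\emptyset$, then by the same proposition (\ref{block}) is nonpositive
for all $\varphi,\psi\in W_+$.
By Lemma~\ref{sign} it then vanishes for all $\varphi,\psi\in W_\R$.

\smallskip\noindent
{\bf Step 2. One partition.}
For $\pi\in\cP$ define
\[
c^\pi_{kl}(x,y)=\sum_{E\in\pi}\frac{b^{E,E}_{kl}(x)}{\nu(E)}\,\one_E(y).
\]
Then $c^\pi\in K$, because $|b^{E,E}_{kl}|\le M\,\nu(E)$.
For all $E,F\in\pi$ and $\varphi,\psi\in W_\R$ one has
\[
\fa_{c^\pi}(\varphi\otimes\one_E,\psi\otimes\one_F)
=\fa(\varphi\otimes\one_E,\psi\otimes\one_F).
\]
Indeed, if $E\ne F$, then both sides vanish by Step~1.
If $E=F$, then integration over $y$ turns the left-hand side into the right-hand
side of (\ref{block}).
By sesquilinearity $\fa_{c^\pi}=\fa$ on $D_\pi\times D_\pi$.

\smallskip\noindent
{\bf Step 3. All partitions.}
The set $K$ is weak$^*$ compact by the Banach--Alaoglu theorem.
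For fixed $u,v\in V$ the map $c\mapsto\fa_c(u,v)$ is weak$^*$ continuous, since
$(\partial_lu)\,\overline{\partial_kv}\in L_1(\Omega\times Y)$.
Hence the sets
\[
K_\pi=\{c\in K:\fa_c=\fa\text{ on }D_\pi\times D_\pi\}
\]
are weak$^*$ closed, and they are nonempty by Step~2.
Any finitely many of them contain a further one, because the $D_\pi$ are
directed by inclusion.
By compactness there is a $c\in\bigcap_{\pi\in\cP}K_\pi$.
Then $\fa_c=\fa$ on $D\times D$.
Both forms are continuous, so Lemma~\ref{dense} gives (\ref{scalar}).

\medskip
`(ii)$\Rightarrow$(i)'.
This is the classical argument for a scalar equation.
Let $u=\sum_{E\in\pi}\varphi_E\otimes\one_E\in D$ and $w=\RRe u$.
Then $w^\pm=\sum_{E\in\pi}(\RRe\varphi_E)^\pm\otimes\one_E\in D$ and
$(\partial_lw^+)\,\partial_kw^-=0$ a.e.\ by (\ref{trunc}).
As $u-w^+=-w^-+i\IIm u$ and the $c_{kl}$ are real,
\[
\RRe\fa(w^+,u-w^+)=-\fa(w^+,w^-)=0 .
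\]
Now apply Lemma~\ref{dense} and Proposition~\ref{crit}(b).
\end{proof}

\begin{remark}
The coefficients in (ii) can be chosen with the constants of the original
system, that is, with $|c_{kl}|\le M$ and
$\sum_{k,l}c_{kl}\,\xi_l\,\xi_k\ge\mu|\xi|^2$ a.e.\ for all $\xi\in\R^d$.
The latter condition is weak$^*$ closed, so it may be added to the definition
of~$K$.
For $E\in\pi$ the coefficients $c^\pi$ satisfy it on $\Omega\times E$, by
(\ref{ell}) with $f_k=\xi_k\one_E$.
Outside $\Omega\times\bigcup\pi$ redefine $c^\pi_{kl}=\mu\,\delta_{kl}$.
This does not affect Step~2, since (\ref{ell}) forces $\mu\le M$ unless
$\Omega\times Y$ is a null set.
\end{remark}

\begin{remark}
Suppose $S$ is positive and $Y\subset\N$ carries the counting measure.
Then no compactness is needed.
Step~1 for singletons shows that $\fa$ is the orthogonal sum over $n\in Y$ of the
scalar forms on $W$ with the real coefficients $b^{\{n\},\{n\}}_{kl}$.
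So $S$ is the direct sum of the corresponding positive contraction semigroups,
which is the nontrivial implication of \cite{AES} Theorem~1.2.
\end{remark}

\section{Other boundary conditions}\label{S5}

The implication (i)$\Rightarrow$(ii) is proved in \cite{AES} Theorem~5.1 for a
wider class of form domains, under any one of five additional conditions.
None of these conditions is needed.

\begin{thm}\label{general}
Let $W$ be a closed subspace of $H^1(\Omega)$ which contains $C_c^\infty(\Omega)$
and is invariant under $\varphi\mapsto(\RRe\varphi)^+$.
Then Theorem~\ref{main} holds with $V$ the closure in $H^1(\Omega,L_2(Y))$ of
$\spann\{\varphi\otimes f:\varphi\in W,\ f\in L_2(Y)\}$.
\end{thm}
\begin{proof}
The space $W$ is spanned by $W_+$, and (\ref{trunc}) holds for $t=0$.
Lemma~\ref{dense} follows from the definition of $V$ and the density of the
simple functions in $L_2(Y)$.
The case $t>0$ of (\ref{trunc}) may fail, but it was used only for
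Lemma~\ref{sign}.
So it suffices to extend that lemma to the present $W$.

Let $\fb$ be nonpositive on $W_+\times W_+$.
Since $H^1_0(\Omega)\subset W$, Lemma~\ref{sign} shows that $\fb$ vanishes on
pairs of real test functions.
We recover its symbol with the usual oscillating functions.
For $\varphi\in C_c^\infty(\Omega,\R)$ and $\xi\in\R^d$ put
$\varphi_1(x)=\varphi(x)\cos(\xi\cdot x)$ and
$\varphi_2(x)=\varphi(x)\sin(\xi\cdot x)$.
By the product rule
\[
0=\fb(\varphi_1,\varphi_1)+\fb(\varphi_2,\varphi_2)-\fb(\varphi,\varphi)
=\int_\Omega\varphi^2\sum_{k,l=1}^d b_{kl}\,\xi_l\,\xi_k .
\]
Every real test function is a product of two real test functions, and hence a
difference of two squares of such functions.
Therefore $\sum_{k,l}b_{kl}\,\xi_l\,\xi_k=0$ a.e.\ for each $\xi$, and so
$b_{kl}=-b_{lk}$ a.e.
We conclude by interchanging the arguments, as in the proof of \cite{AES}
Lemma~5.2.
If $\varphi,\psi\in W_+$, then
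$0\ge\fb(\varphi,\psi)=-\fb(\psi,\varphi)\ge0$.
Hence $\fb=0$.
\end{proof}

\begin{thebibliography}{FOT}

\bibitem[AES]{AES}
W.~Arendt, A.F.M.~ter Elst and M.~Sauter,
Elliptic systems generating a positive semigroup are decoupled.
arXiv:2509.19055 (2025).

\bibitem[CM]{CM}
S.~Cardanobile and D.~Mugnolo,
Qualitative properties of coupled parabolic systems of evolution equations.
{\em Ann.\ Sc.\ Norm.\ Super.\ Pisa Cl.\ Sci.\ (5)} {\bf 7} (2008), 287--312.

\bibitem[FOT]{FOT}
M.~Fukushima, Y.~Oshima and M.~Takeda,
{\em Dirichlet forms and symmetric Markov processes}.
Second edition, de Gruyter, Berlin, 2011.

\bibitem[GT]{GT}
D.~Gilbarg and N.S.~Trudinger,
{\em Elliptic partial differential equations of second order}.
Second edition, Springer, Berlin, 1983.

\bibitem[KS]{KS}
R.V.~Kadison and I.M.~Singer,
Extensions of pure states.
{\em Amer.\ J.\ Math.} {\bf 81} (1959), 383--400.

\bibitem[KM]{KM}
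K.~Khalil and A.~Maichine,
On the $L^p$-theory of vector-valued elliptic operators.
arXiv:1905.11140 (2019).

\bibitem[Ots]{Ots}
K.~Otsuka,
On the positivity of the fundamental solutions for parabolic systems.
{\em J.\ Math.\ Kyoto Univ.} {\bf 28} (1988), 119--132.

\bibitem[Ouh]{Ouh}
E.M.~Ouhabaz,
{\em Analysis of heat equations on domains}.
London Math.\ Soc.\ Monographs 31, Princeton University Press, Princeton, 2005.

\bibitem[Voi]{Voi}
J.~Voigt,
The projection onto the center of operators in a Banach lattice.
{\em Math.\ Z.} {\bf 199} (1988), 115--117.

\end{thebibliography}

\end{document}
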